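\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Semi-Supervised Feature Selection by Higher Criticism Thresholding:\\
Computational Phase Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two-class Gaussian classification with rare and weak features,
given a few labeled observations and many unlabeled ones. The labeled sample is
too small to train a classifier, and the unlabeled sample is too small for known
efficient clustering methods. How many labels does an efficient procedure need?
Azar and Nadler gave a sufficient number and conjectured that it is necessary.

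We disprove the conjecture. Our procedure selects features by higher criticism
thresholding (HCT), uses them to guess the missing labels, and selects features
again. It has no tuning parameters and runs in nearly linear time. It recovers
the Bayes classifier exactly above an explicit curve in phase space, a dilation
of the detection boundary for sparse normal mixtures. In part of phase space it
needs half the conjectured number of labels.

The curve is optimal. Below it, every polynomial-time classifier has error
tending to $1/2$, provided the partite hypergraph planted clique conjecture
holds. Without any conjecture, we show that low-degree polynomial estimators
fail there, even if they may process the labeled data arbitrarily.
\end{abstract}

\begin{quote}\small
{\bf Keywords}: average-case reduction, higher criticism, phase diagram,
planted clique, rare/weak model, self-training, semi-supervised learning.

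{\bf AMS subject classifications}: Primary 62H30. Secondary 62C20, 68Q17.
\end{quote}

\section{Introduction}

In many studies it is cheap to measure a subject and expensive to classify one.
A tissue sample yields thousands of measurements at once, while a reliable
diagnosis may take years of follow-up. The analyst then has a small labeled
sample and a large unlabeled one.

When few features are useful, the unlabeled sample may determine those features
and still not reveal them to any fast algorithm. Labels then serve a
computational purpose: they tell the algorithm where to start looking. In this
article we find the number of labels needed for that purpose, including its
leading constant.

\subsection{Normal classification with few labels}

An observation is a pair $(Y,X)$, with $Y=\pm1$ equiprobable and
$X\sim N(Y\mu,I_p)$. We see $L$ independent labeled observations, and $n$ more
with their labels removed. The contrast vector is
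\[
 \mu=\mu_0\sigma,\qquad \mu_0=\sqrt{\lambda/k},
\]
where $\sigma\in\{0,\pm1\}^p$ has support $S$ of size $k$, and $\lambda>0$ is
fixed. The Bayes classifier is $\sgn\langle\sigma,X\rangle$. The labeled sample
enters through its vector of feature $Z$-scores,
\[
 Z=L^{-1/2}\sum_{i=1}^L Y_iX_i\sim N(\tau\sigma,I_p),\qquad \tau=\sqrt L\,\mu_0 .
\]

\begin{definition}\label{def-model} {\bf Asymptotic model.}
Fix $0<\beta<1$, $r>0$ and $1-\beta<\theta<2(1-\beta)$. In the model
$SRW(\beta,r,\theta)$, as $p\to\infty$,
\[
 k=p^{1-\beta+o(1)},\qquad L=(2r+o(1))\frac{k\log p}{\lambda},\qquad
 n=p^{\theta+o(1)} .
\]
Thus $\tau^2=(2r+o(1))\log p$. We put $\kappa=2(1-\beta)-\theta\in(0,1-\beta)$,
so that $n\mu_0^4=p^{-\kappa+o(1)}$.
\end{definition}

The parameters $\beta$ and $r$ are those of the rare/weak model of Donoho and
Jin \cite{DJ08,DJ09}. The range of $\theta$ is $k\ll n\ll k^2$.

\subsection{Previously reported results, and a conjecture}

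With labeled data alone, accurate classification requires $r\ge\beta$. With
unlabeled data alone, exhaustive search finds $S$ throughout our range of
$\theta$, but known efficient methods need $n$ of order $\min(k^2,p)$, and there
is good evidence that this cannot be improved. See \cite{DM,FLWY,LWB} and the
review in \cite{AN}.

Azar and Nadler \cite{AN} studied the two samples together, for $\beta>1/2$.
(Their parameters $\alpha,\beta,\gamma$ are our $1-\beta$, $r$ and
$\theta/(1-\beta)$.) Their method LSPCA screens the features with the labeled
data and applies principal components to the survivors. It succeeds when
$r>1-\theta$. They also proved a low-degree lower bound for $r<\beta-1/2$. For
the remaining region,
\begin{equation}\label{eq-white}
 \beta-1/2<r<1-\theta,
\end{equation}
they conjectured that no polynomial-time algorithm recovers $S$ or builds an
accurate classifier \cite[Conjecture 2.7]{AN}. We know of no later progress in
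this region.

\subsection{Higher criticism, followed by self-training}

LSPCA sets its threshold low enough to keep nearly all useful features. A
lesson of \cite{DJ09} is that a classifier does better with a higher threshold,
which discards most useful features but raises the separation between the
classes. Higher criticism finds such a threshold from the data.

Write $\bar\Phi=1-\Phi$ and $\bar\Psi=2\bar\Phi$. Let
$|Z|_{(1)}\ge\dots\ge|Z|_{(p)}$ be the ordered absolute scores, and
$\pi_{(i)}=\bar\Psi(|Z|_{(i)})$ their $P$-values.

\begin{definition} {\bf HC thresholding} \cite{DJ08,DJ09}.
Let $\hat i$ maximize
\[
 HC(i)=\frac{i-p\,\pi_{(i)}}{\sqrt{i(1-i/p)}},\qquad 1\le i\le p/10 .
\]
Put $\hat t=|Z|_{(\hat i)}$ and $w(j)=\sgn(Z(j))\,1\{|Z(j)|\ge\hat t\}$.
\end{definition}

When $r<\beta$, the classifier with weights $w$ is hardly better than a coin. We
use it only to guess the missing labels.

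\begin{definition} {\bf HCT with self-training.}
Let $w^{(j)}$ be $w$ with its $j$-th entry set to zero. With $X_1,\dots,X_n$ now
denoting the unlabeled observations, put
\[
 \tilde Z(j)=n^{-1/2}\sum_{i=1}^n \sgn\langle w^{(j)},X_i\rangle\,X_i(j),\qquad
 \hat\sigma(j)=\sgn(\tilde Z(j))\,1\{|\tilde Z(j)|>2\sqrt{\log p}\},
\]
where $\sgn(0)=1$. Classify by $\sgn\langle\hat\sigma,X\rangle$.
\end{definition}

This takes $O((n+L+\log p)p)$ operations. It uses none of $k$, $\lambda$,
$\beta$, $r$ and $\theta$.

\subsection{The phase diagram}

The detection boundary for sparse normal mixtures \cite{Ingster,DJ04} is
\[
 \rho^*(\beta)=\begin{cases}(\beta-1/2)_+,&0<\beta\le3/4,\\
 (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
\]
The boundary in our problem is its dilation by the factor $1-\kappa$:
\begin{equation}\label{eq-rho}
 \rho(\beta,\theta)=(1-\kappa)\,\rho^*\Big(\frac{\beta}{1-\kappa}\Big)=
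 \begin{cases}(1-\theta)_+/2,&\theta\ge1-2\beta/3,\\
 \big(\sqrt{\theta+2\beta-1}-\sqrt{\theta+\beta-1}\big)^2,&\theta<1-2\beta/3.
 \end{cases}
\end{equation}
It divides phase space as follows.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Region & Result & Assumption\\ \hline
$r>\rho(\beta,\theta)$ & HCT with self-training finds $\sigma$ & none\\
$r<\rho(\beta,\theta)$ & polynomial-time classifiers fail & Conjecture \ref{conj-hpc}\\
$r<\rho(\beta,\theta)$ & low-degree estimators fail & none\\ \hline
\end{tabular}
\end{center}

Section \ref{sec-sep} introduces the exponent that governs both sides of the
boundary. Section \ref{sec-main} states the theorems, and Sections
\ref{sec-upper}--\ref{sec-lowdeg} prove them. Section \ref{sec-lspca} compares
the boundary with (\ref{eq-white}). Section \ref{sec-disc} discusses the limits
of the results and related work. Throughout, $C$ denotes a constant that may
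change from line to line, and $\|\cdot\|$ is the Euclidean or operator norm.

\section{Sep functional and the HC exponent}\label{sec-sep}

A linear classifier with weights $w$ has error $\Phi(-Sep(w)/2)$, where
$Sep(w)=2\langle w,\mu\rangle/\|w\|$. If thresholding keeps $TP$ useful and $FP$
useless features, then $Sep/(2\mu_0)$ is close to $TP/\sqrt{TP+FP}$. Donoho and
Jin observed that the HC objective is close to the same ratio. Their
calculation \cite{DJ09} gives its maximum as $p^{h/2+o(1)}$ when $h>0$, where
\begin{equation}\label{eq-h}
 h=h(\beta,r)=\begin{cases}
 1-2\beta+2r,& r\le\beta/3\quad\text{(Region I)},\\
 1-(\beta+r)^2/(4r),&\beta/3<r\le\beta\quad\text{(Region II)},\\
 1-\beta,& r>\beta\quad\text{(Region III)}.\end{cases}
\end{equation}
Minimizing a quadratic shows that
\begin{equation}\label{eq-dual}
 h=1-\beta+\min_{0\le x\le1}\{rx^2-(\beta-r)x\}.
\end{equation}

Guessed labels thus have correlation about $\mu_0p^{h/2}$ with the true ones.
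They give a useful feature a new score of size about
$\sqrt n\,\mu_0^2p^{h/2}=p^{(h-\kappa)/2+o(1)}$. This suggests comparing $h$
with $\kappa$.

\begin{lemma}\label{lem-algebra}
For $r>0$, the differences $h(\beta,r)-\kappa$ and $r-\rho(\beta,\theta)$ have
the same sign.
\end{lemma}

\begin{proof}
On $(0,\beta]$, $h$ increases continuously and strictly from $1-2\beta$ to
$1-\beta>\kappa$. Afterwards it is constant. If $\theta\ge1$, then
$\kappa\le1-2\beta<h$ and $\rho=0$. Otherwise $h=\kappa$ has one root. The root
lies in Region I when $\kappa\le1-4\beta/3$, that is, when
$\theta\ge1-2\beta/3$, and it then equals $(1-\theta)/2$. In Region II the
equation reads $r-2\sqrt{(1-\kappa)r}+\beta=0$. Its root below $\beta$ has
$\sqrt r=\sqrt{1-\kappa}-\sqrt{1-\kappa-\beta}$.
\end{proof}

The same exponent bounds what any use of the labels can achieve.

\begin{lemma}\label{lem-energy}
Let the $\sigma(j)$ be independent Bernoulli$(\eps)$, with
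$\eps=p^{-\beta+o(1)}$. Let $Z\sim N(\tau\sigma,I_p)$ and
$\eta_0=E[\sigma\mid Z]$. Then $E\|\eta_0\|^2\le p^{h+o(1)}$.
\end{lemma}

\begin{proof}
Put $\Lambda=\exp(\tau Z(j)-\tau^2/2)$. For large $p$ and $0\le x\le1$, we have
$\eta_0(j)\le\min(1,2\eps\Lambda)\le(2\eps\Lambda)^x$. Hence
\[
 E\eta_0(j)^2=E\,\sigma(j)\eta_0(j)\le\eps(2\eps)^xE[\Lambda^x\mid\sigma(j)=1]
 =\eps(2\eps)^xe^{x(1+x)\tau^2/2}.
\]
Sum over $j$ and use (\ref{eq-dual}).
\end{proof}

\section{Phases of the semi-supervised model}\label{sec-main}

\begin{theorem}\label{thm-upper} {\bf Success above the boundary.}
In $SRW(\beta,r,\theta)$ with $r>\rho(\beta,\theta)$, HCT with self-training
satisfies $P(\hat\sigma=\sigma)\to1$, uniformly in $\sigma$. So its output is
the Bayes classifier with probability tending to one.
\end{theorem}

A lower bound for all efficient algorithms needs a complexity assumption. We
use the $k$-partite hypergraph planted clique conjecture of Brennan and Bresler
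\cite{BB}. We state it with a polynomial margin and in terms of vanishing
advantage, as \cite{BJ} does for graphs.

\begin{conjecture}\label{conj-hpc} {\bf Partite hypergraph planted clique.}
Fix $s\ge3$ and $c>0$. Take $M$ parts of $B$ vertices each, with
$M^{1+c}\le B\le M^2$. Under $H_0$, each set of $s$ vertices is an edge
independently with probability $1/2$. Under $H_1$, one vertex is also chosen at
random from each part, and all $s$-sets of chosen vertices are made edges. Then
every randomized polynomial-time test has
$P_{H_1}(\mathrm{accept})-P_{H_0}(\mathrm{accept})\to0$ as $M\to\infty$.
\end{conjecture}

As is customary in reductions to Gaussian models, algorithms may do real
arithmetic and draw normal variables; see \cite{MW} for discretization. The
sequences $k,L,n$ are assumed computable in time polynomial in $p$.

\begin{theorem}\label{thm-hard} {\bf Hardness below the boundary.}
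Assume Conjecture \ref{conj-hpc}. In $SRW(\beta,r,\theta)$ with
$r<\rho(\beta,\theta)$, let $\sigma$ be uniform among sign vectors with $k$
nonzero entries. Consider randomized polynomial-time algorithms, which may know
all the parameters.
\begin{enumerate}
\item Every such classifier has expected error tending to $1/2$.
\item Every such selector of a set $\hat S$ of $k$ features has
$E|\hat S\cap S|=o(k)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-lowdeg} {\bf Failure of low-degree estimators.}
Take the parameters of $SRW(\beta,r,\theta)$ with $r<\rho(\beta,\theta)$, and
let the $\sigma(j)$ be independent Bernoulli$(k/p)$. There is $c>0$ with the
following property. Suppose each $\hat\sigma(j)$ is a polynomial of degree at
most $p^c$ in the unlabeled data, whose coefficients are arbitrary measurable
functions of the labeled data. Then
$E\|\hat\sigma-\sigma\|^2\ge(1-o(1))k$, so $\hat\sigma$ is asymptotically no
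better than zero.
\end{theorem}

We point out three consequences.
\begin{itemize}
\item {\it All or nothing.} As $r$ crosses $\rho$, the best efficient error
drops from $1/2$ to the Bayes error.
\item {\it The label budget.} For $1-2\beta/3\le\theta<1$, the critical number
of labels is $(1+o(1))(k/\lambda)\log(p/n)$. The guarantee for LSPCA needs twice
as many.
\item {\it One round is enough.} Iteration, spectral methods and convex
relaxations cannot enlarge the success region, if Conjecture \ref{conj-hpc}
holds.
\end{itemize}

\section{Behavior of HCT with self-training}\label{sec-upper}

\subsection{Separation of the empirical HC threshold}

The next lemma is a version, for the empirical threshold and our scaling, of
the analysis in \cite{DJ09}. See also \cite{FJY}.

\begin{lemma}\label{lem-hct}
If $h>0$, then with probability tending to one, uniformly in $\sigma$,
\[
 \langle w,\sigma\rangle/\|w\|\ge p^{h/2-o(1)}.
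\]
\end{lemma}

\begin{proof}
For $t\ge0$, count the correct, inverted and false selections:
\begin{align*}
 TP(t)&=\#\{j\in S:\sigma(j)Z(j)\ge t\},& E\,TP(t)&=k\bar\Phi(t-\tau),\\
 ID(t)&=\#\{j\in S:\sigma(j)Z(j)\le-t\},& E\,ID(t)&=k\bar\Phi(t+\tau),\\
 FP(t)&=\#\{j\notin S:|Z(j)|\ge t\},& E\,FP(t)&=(p-k)\bar\Psi(t).
\end{align*}
With probability tending to one, each of these counts $N$ obeys
\begin{equation}\label{eq-conc}
 |N(t)-EN(t)|\le C\big(\sqrt{EN(t)\log p}+\log p\big)\quad\text{for all }t\ge0.
\end{equation}
Indeed, apply Bernstein's inequality at $t=0$ and at the at most $p$ points
where $EN(t)$ is a positive integer, and use monotonicity elsewhere. We work on
this event.

{\it The maximum of HC is large.} Take the ideal threshold of \cite{DJ09}. It is
$t=\sqrt{2q\log p}$, with $q=4r$ in Region I and $q=(\beta+r)^2/(4r)$ otherwise.
By Mills' ratio, $E\,TP(t)=p^{g+o(1)}$ and $p\bar\Psi(t)=p^{f+o(1)}$, where
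\[
 g=1-\beta-(\sqrt q-\sqrt r)_+^2,\qquad f=1-q .
\]
In Region I, $g=1-\beta-r\le f$. In Region II, $g=f=h$. In Region III,
$g=h\ge f$. In every case $2g-\max(f,g)=h$, and hence $g\ge h>0$ and $g>f/2$.

Let $i$ be the number of scores with $|Z(j)|\ge t$. By (\ref{eq-conc}),
$1\le i\le p^{\max(f,g)+o(1)}\le p/10$. Since $\pi_{(i)}\le\bar\Psi(t)$,
\[
 i-p\pi_{(i)}\ge TP(t)+\{FP(t)-E\,FP(t)\}-k\bar\Psi(t).
\]
The first term is $p^{g+o(1)}$. The second is negligible because
$g>\max(f/2,0)$. The third is negligible because $1-\beta-q<g$. Therefore
$HC(\hat i)\ge HC(i)\ge p^{h/2-o(1)}$.

{\it A large HC forces large separation.} Evaluate all counts at $\hat t$, so
that $\hat i=TP+ID+FP$. Since $HC(\hat i)>0$, we have
$p\bar\Psi(\hat t)<\hat i$. Then (\ref{eq-conc}) gives
$FP\le p\bar\Psi(\hat t)+C\sqrt{\hat i}\log p$, and so
\[
 TP+ID\ge\sqrt{\hat i}\,\big(\sqrt{0.9}\,HC(\hat i)-C\log p\big).
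\]
For $t\ge0$ we have
$\bar\Phi(t+\tau)\le e^{-\tau^2/2}\bar\Phi(t)\le e^{-\tau^2/2}\bar\Phi(t-\tau)$.
With (\ref{eq-conc}), this gives $ID\le TP/3+C\log p$ for large $p$. Hence
\[
 \langle w,\sigma\rangle=TP-ID\ge(TP+ID)/2-C\log p .
\]
Divide by $\|w\|=\sqrt{\hat i}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-upper}}

By Lemma \ref{lem-algebra}, $h>\kappa>0$. Condition on the labeled data, on the
event of Lemma \ref{lem-hct}. Deleting one weight lowers
$\langle w,\sigma\rangle$ by at most one and does not increase $\|w\|$. So for
every $j$,
\[
 \mu_0p^{h/2-o(1)}\le c_j:=\langle w^{(j)},\mu\rangle/\|w^{(j)}\|\le\sqrt\lambda .
\]
Let $y_i$ be the missing labels, and put
$U_j=n^{-1/2}\sum_i y_i\,\sgn\langle w^{(j)},X_i\rangle$. The guessed labels in
this sum do not involve the noise in feature $j$. Therefore
\[
 \tilde Z(j)=\mu(j)U_j+W_j,\qquad W_j\sim N(0,1).
\]
The summands of $U_j$ are independent signs with mean $2\Phi(c_j)-1$. This mean
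is at least $c_j/C$, since $c_j\le\sqrt\lambda$. By Hoeffding's inequality and a
union bound, with probability at least $1-3/p$, every $j$ satisfies
\[
 |W_j|\le2\sqrt{\log p},\qquad U_j\ge\sqrt n\,c_j/C-2\sqrt{\log p}.
\]
Then $\hat\sigma(j)=0$ for $j\notin S$. For $j\in S$,
\[
 \sigma(j)\tilde Z(j)\ge p^{(h-\kappa)/2-o(1)}-C\sqrt{\log p}>2\sqrt{\log p},
\]
so $\hat\sigma(j)=\sigma(j)$. \qed

\section{Hardness below the boundary}\label{sec-hard}

We turn a hypergraph into a semi-supervised data set. There are two
difficulties. First, the labeled scores must be informative about the hidden
features, although we do not know the clique. We handle this by drawing the
scores first and letting the clique select a sample from the posterior. Second,
this method produces only a {\it centered} signal at the required strength. We
restore the means with a finite sequence of weak auxiliary observations.

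By Lemma \ref{lem-algebra}, $h<\kappa$. Fix $h'$ with $\max(h,0)<h'<\kappa$, and
put
\begin{equation}\label{eq-H}
 H=p^{h'},\qquad\Delta=\kappa-h',\qquad\text{so that}\quad
 n\mu_0^4H=p^{-\Delta+o(1)},\quad H=o(k).
\end{equation}
Set $\delta=\Delta/20$, $T=\lceil3/\Delta\rceil$ and $\nu=1/(2T+1)$. A random
matrix is {\it white} if its entries are independent $N(0,1)$.

Our first target is the following model, with $2n$ rows and $\eps=2k/p$:
\begin{equation}\label{eq-target}
 \begin{gathered}
 y\ \text{uniform on }\{\pm1\}^{2n},\qquad
 \sigma(j)\ \text{independent Bernoulli}(\eps),\\
 Z=\tau\sigma+\zeta_0,\qquad X=\mu_0\,y\sigma^\top+W .
 \end{gathered}
\end{equation}
Here $\zeta_0$ and $W$ are white, and $y,\sigma,\zeta_0,W$ are independent.

We use one Gaussian operation repeatedly. Let $W$ be white, and let $A,D$ be
known matrices with $\|A\|^2\|D\|^2\le\nu$. Then $AWD^\top$ has covariance
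$AA^\top\otimes DD^\top\preceq\nu I$. Adding fresh Gaussian noise with covariance
$\nu I-AA^\top\otimes DD^\top$ gives $\sqrt\nu$ times a white matrix. We call
this {\it whitening}. It does not require $W$ to be observed.

\subsection{From a hypergraph to a block matrix}

Put $K=\lceil p^\delta\rceil$ and $B=\lceil K^{1+\delta}\rceil$. Let $I$ and $J$
be the least integers with $2\delta I>\theta$ and $2\delta J>1$. For large $p$,
\begin{equation}\label{eq-sizes}
 K^{2I}\ge2n,\quad K^{2J}\ge p,\quad B^I\le p^{\theta/2+3\delta+o(1)},\quad
 (B/K)^J\le p^{\delta+o(1)}.
\end{equation}
Take a hypergraph as in Conjecture \ref{conj-hpc}, with $s=I+J$ and with
$M=(I+J)K+J$ parts of size $B$. The conjecture applies with $c=\delta/2$.

Arrange the parts into $I$ row groups and $J$ column groups, each of $K$ parts,
and $J$ spare parts. Choose one {\it anchor} vertex in each spare part. The
anchors are {\it correct} if they all belong to the clique.

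A {\it row index} is a tuple with one vertex from each row group. For
$1\le l\le J$, a {\it column index of level $l$} is a tuple with one vertex from
each of the first $l$ column groups. Tuples that use the same parts form a
{\it block}. So there are $K^I$ row blocks of size $B^I$, and $K^l$ column blocks
of size $B^l$ at level $l$. Under $H_1$, let $u$ and $v$ indicate the row and
column indices that consist of clique vertices. Each has exactly one nonzero
entry in every block.

\begin{lemma}\label{lem-block}
Put $\gamma=1/\log p$. In polynomial time we can produce matrices $V,V'$ with
the following laws, up to total variation $e^{-\Omega(\log^2p)}$. Under $H_0$
they are independent and white. Under $H_1$ with correct anchors, given the
clique, they are independent and each equals $\gamma uv^\top$ plus a white
matrix.
\end{lemma}

\begin{proof}
For a row index and a column index of level $l$, take their union together with
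the first $J-l$ anchors. Record whether this $s$-set is an edge. Different pairs
give different sets. Under $H_0$ we get independent fair bits. Under $H_1$ with
correct anchors, the bits equal one on the support of $uv^\top$ and are
independent and fair elsewhere.

We Gaussianize the bits as in \cite{MW,BBH}. Let $a=\sqrt2\gamma$, and let
$\phi$ be the normal density. Replace each one by a draw from $N(a,1)$. Replace
each zero by a draw from the density proportional to $(2\phi(x)-\phi(x-a))_+$,
using rejection sampling from $\phi$ with at most $\log^2p$ attempts. The function
$2\phi(x)-\phi(x-a)$ is nonnegative for $x\le(\log2)/a$, so its negative part has
mass $e^{-\Omega(\log^2p)}$. A fair bit therefore becomes $N(0,1)$ up to that
error, and there are polynomially many bits. Call the resulting matrix $V_0$.
Output $(V_0\pm W')/\sqrt2$, with $W'$ a fresh white matrix.
\end{proof}

From now on we treat these laws as exact.

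\subsection{Auxiliary observations}

Put $\omega=2n\mu_0^4H\log p=p^{-\Delta+o(1)}$. For $1\le t\le T$, let
\[
 a_t^2=\mu_0^2H\omega^{t-1},\qquad b_t^2=\omega^t .
\]
All these numbers tend to zero. Enlarge (\ref{eq-target}) by the observations
\begin{equation}\label{eq-aux}
 G_t=a_ty+\xi_t,\qquad F_t=b_t\sigma+\zeta_t,
\end{equation}
with new independent white vectors $\xi_t,\zeta_t$. Define the posterior means
and their increments by
\begin{align*}
 m_t&=E[y\mid G_1,\dots,G_t],& e_t&=m_t-m_{t-1},& m_0&=0,\\
 \eta_t&=E[\sigma\mid Z,F_1,\dots,F_t],& d_t&=\eta_t-\eta_{t-1},&\eta_{-1}&=0.
\end{align*}
Given $\mathcal O=(Z,G_1,F_1,\dots,G_T,F_T)$, the coordinates of $y$ and $\sigma$
are independent. Their means $m=m_T$ and $\eta=\eta_T$ are explicit functions of
$\mathcal O$.

\begin{lemma}\label{lem-incr}
For $0\le t\le T$ we have $E\|d_t\|^2=o(H\omega^t)$. For $1\le t\le T$ we have
$E\|e_t\|^2\le64na_t^2$. Also $E\|\eta\|^2=o(H)$ and $E\|m\|^2=o(n)$.
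\end{lemma}

\begin{proof}
Let $U$ be Bernoulli$(\pi)$ with $\pi<1$. Observe $bU+N(0,1)$ with $0<b\le1$, and
let $\pi'$ be the posterior mean. Write $\Lambda$ for the likelihood ratio and
$E_0$ for expectation under $N(0,1)$. Then
\[
 E(\pi'-\pi)^2=\pi^2(1-\pi)^2E_0\frac{(\Lambda-1)^2}{1-\pi+\pi\Lambda}
 \le\pi^2(e^{b^2}-1)\le2b^2\pi^2 .
\]
Apply this conditionally to each $\sigma(j)$. For $t\ge1$ it gives
$E\|d_t\|^2\le2b_t^2E\|\eta_{t-1}\|^2$. Martingale increments are orthogonal, so
$E\|\eta_t\|^2\le3^tE\|\eta_0\|^2$, which is $o(H)$ by Lemma \ref{lem-energy}.
Apply it also to $(y_i+1)/2$, with $b=2a_t$. This gives $Ee_t(i)^2\le32a_t^2$,
and the remaining claims follow.
\end{proof}

The reduction begins by drawing $\mathcal O$ from its marginal law. It does so
by simulating a pair $(y,\sigma)$ and then discarding that pair.

\subsection{Letting the clique select a posterior sample}

We build two random matrices $A$ and $D$, independently of the hypergraph. The
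columns of $A$ are labeled by row indices, and those of $D$ by column indices.

Split $\{1,\dots,2n\}$ into $K^I$ sets of size at most $K^I$, one for each row
block. (Some sets may be empty.) For each index in a block, draw an independent
posterior sample of $y-m$ on the corresponding set, and extend it by zeros.
These vectors are the columns of $A$.

The features need more care, because the $\eta(j)$ have many different orders
of magnitude. Abort if $\|\eta\|^2>H$. Otherwise give feature $j$ the least
level $l\le J$ with $\eta(j)\ge\sqrt HK^{-l}$, or level $J$ if there is none.
Level $l$ contains at most $K^{2l}$ features. For $l<J$ this follows from
$\|\eta\|^2\le H$, and for $l=J$ from (\ref{eq-sizes}). Every feature of level
$l$ has
\begin{equation}\label{eq-level}
 \eta(j)\le\sqrt HK^{1-l}.
\end{equation}
Split level $l$ into $K^l$ sets of size at most $K^l$, one for each column block
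of that level. For each index in a block, draw an independent posterior sample
of $\sigma-\eta$ on the corresponding set, and extend it by zeros. These vectors
are the columns of $D$.

Under $H_1$, we now {\it define} the hidden variables by
\[
 y=m+Au,\qquad\sigma=\eta+Dv .
\]
The vectors $u$ and $v$ pick one sample from each block. So, whatever the clique
is, $(y,\sigma)$ has exactly the posterior law given $\mathcal O$.

\begin{lemma}\label{lem-norm}
With probability tending to one there is no abort, and
\[
 \mu_0^2\gamma^{-2}\|A\|^2\|D\|^2\le p^{-\Delta/4+o(1)} .
\]
\end{lemma}

\begin{proof}
An abort has probability $o(1)$ by Lemma \ref{lem-incr} and Markov's inequality.
Consider a matrix whose two dimensions are at most $Q\le p^C$. Suppose its
entries are independent, centered, bounded by $2$, and of variance at most $z$.
By the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}, its norm exceeds
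$x$ with probability at most $2Q\exp\{-x^2/(2zQ+4x/3)\}$. So its squared norm is
at most $C(zQ+1)\log^2p$, outside an event whose probability is smaller than any
prescribed power of $p$.

Given $\mathcal O$, both $A$ and $D$ are block diagonal after reordering, with
polynomially many blocks of this kind. For $A$, take $z=1$ and $Q=B^I$. For $D$
at level $l$, take $Q=B^l$ and use (\ref{eq-level}) for $z$. By
(\ref{eq-sizes}),
\[
 \|A\|^2\le p^{\theta/2+3\delta+o(1)},\qquad
 \|D\|^2\le\sqrt H\,p^{2\delta+o(1)} .
\]
Finally, $\mu_0^2p^{\theta/2}\sqrt H=p^{-\Delta/2+o(1)}$ and $5\delta=\Delta/4$.
\end{proof}

\subsection{Restoring the means}

Under $H_1$ with correct anchors, the matrix $(\mu_0/\gamma)AVD^\top$ has signal
$\mu_0(y-m)(\sigma-\eta)^\top$. We want $\mu_0y\sigma^\top$. Telescoping the
matrices $(y-m_t)(\sigma-\eta_{t-1})^\top$ gives
\begin{equation}\label{eq-tele}
 \begin{split}
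 y\sigma^\top={}&\sum_{t=1}^T\Big\{(y-m_{t-1})d_{t-1}^\top
 +e_t(\sigma-\eta_{t-1})^\top\Big\}\\
 &+(y-m)(\sigma-\eta)^\top+(y-m)d_T^\top .
 \end{split}
\end{equation}
Each term in the sum has one known factor, and (\ref{eq-aux}) supplies a noisy
copy of the other. So we form the $2T+1$ matrices
\begin{equation}\label{eq-pieces}
 \mu_0\Big(\frac{G_t}{a_t}-m_{t-1}\Big)d_{t-1}^\top,\qquad
 \mu_0\,e_t\Big(\frac{F_t}{b_t}-\eta_{t-1}\Big)^\top,\qquad
 \frac{\mu_0}{\gamma}AVD^\top .
\end{equation}
Their noise parts are $(\mu_0/a_t)\xi_td_{t-1}^\top$,
$(\mu_0/b_t)e_t\zeta_t^\top$ and $(\mu_0/\gamma)A(V-\gamma uv^\top)D^\top$.
Abort unless
\begin{equation}\label{eq-budget}
 \frac{\mu_0^2\|d_{t-1}\|^2}{a_t^2}\le\nu,\qquad
 \frac{\mu_0^2\|e_t\|^2}{b_t^2}\le\nu\quad(1\le t\le T),\qquad
 \frac{\mu_0^2\|A\|^2\|D\|^2}{\gamma^2}\le\nu .
\end{equation}
Otherwise whiten each matrix in (\ref{eq-pieces}), and let $X$ be their sum.

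\begin{lemma}\label{lem-tv}
Under $H_1$ with correct anchors, the reduction aborts with probability $o(1)$.
The law of $(y,\sigma,Z,X)$ is within $o(1)$ of (\ref{eq-target}) in total
variation.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-incr}, the first ratio in (\ref{eq-budget}) has mean $o(1)$,
and the second has mean at most $32/\log p$. Lemma \ref{lem-norm} handles the
third. This proves the first claim.

For the analysis, complete the aborted runs as follows. If $\|\eta\|^2>H$, draw
$(y,\sigma)$ directly from the posterior. If a matrix in (\ref{eq-pieces}) cannot
be formed or whitened, replace it by $\mu_0$ times its term in (\ref{eq-tele}),
plus $\sqrt\nu$ times a fresh white matrix. This changes the law by $o(1)$. Now
$(\mathcal O,y,\sigma)$ has exactly the law given by (\ref{eq-target}) and
(\ref{eq-aux}). In particular, $\xi_t=G_t-a_ty$ and $\zeta_t=F_t-b_t\sigma$ are
independent white vectors, independent of $(y,\sigma,Z)$.

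Condition on $(y,\sigma,Z)$. Reveal $\xi_1,\zeta_1,\xi_2,\dots,\zeta_T$ in this
order, each with the fresh noise added to its matrix. The direction $d_{t-1}$ is
known before $\xi_t$ is revealed, and $e_t$ is known before $\zeta_t$ is
revealed. So each whitened noise is $\sqrt\nu$ times a white matrix,
conditionally on everything revealed before it. The same holds for the last
noise, conditionally on all of these and on $A,D,u,v$. The $2T+1$ noises are
therefore independent, and their sum $W$ is white and independent of
$(y,\sigma,Z)$.

By (\ref{eq-tele}), $X=\mu_0y\sigma^\top+W-R$, where $R=\mu_0(y-m)d_T^\top$.
Condition on everything except the last noise. Removing $R$ then shifts a
Gaussian of variance $\nu$, which costs at most $\|R\|_F/\sqrt\nu$ in total
variation. Since $\mu_0^2H\le1$ and $n\le p^2$ for large $p$,
\[
 E\|R\|_F^2\le8n\mu_0^2E\|d_T\|^2\le p^{2-T\Delta+o(1)}\to0 .\qedhere
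\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-hard}}

Suppose a polynomial-time classifier has expected error at most $1/2-c$ for
infinitely many $p$, where $c>0$. We construct a test that contradicts
Conjecture \ref{conj-hpc}.

{\it Feeding the classifier.} Run the reduction to get $(Z,X)$, and choose
$j_0\le p$. Replace all features $j>j_0$, in both $Z$ and $X$, by fresh white
noise. Then apply a uniformly random signed permutation to the features. From
the modified $Z$, generate $L$ labeled observations
\[
 \big(Y_i,\ Y_i(Z/\sqrt L+\chi_i-\bar\chi)\big),
\]
with independent fair signs $Y_i$, and independent white vectors $\chi_i$ with
average $\bar\chi$. Train the classifier on these and on the first $n$ rows of
the modified $X$. Let $\hat y_i$, $n<i\le2n$, be its predictions on the other
rows.

In (\ref{eq-target}), $\sigma$ has at least $k$ ones with probability tending to
one. Call $j_0$ {\it correct} if it is the position of the $k$-th one. That
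position depends on $\sigma$ alone. So for the correct $j_0$, the classifier
receives exactly the data of Theorem \ref{thm-hard}. The average
$n^{-1}\sum_{i>n}\hat y_iy_i$ is then at most $1$ and has mean at least $2c$. By
Lemma \ref{lem-tv}, under $H_1$ with correct anchors and correct $j_0$,
\begin{equation}\label{eq-corr}
 P\Big(\sum_{i>n}\hat y_iy_i\ge cn\Big)\ge c-o(1).
\end{equation}

{\it Checking the predictions.} Whiten $(\mu_0/\gamma)AV'D^\top$ and call the
result $X'$. Accept if
\begin{equation}\label{eq-test}
 \max_{j\le p}\ n^{-1/2}\sum_{i>n}\hat y_iX'_{ij}>\log p .
\end{equation}
Runs that abort or exceed the classifier's time bound do not accept. The full
test tries all $B^J$ choices of anchors, all $j_0$, and all $p$ with
$\lceil p^\delta\rceil=K$. It accepts if any run accepts. There are polynomially
many runs.

Under $H_0$, $X'/\sqrt\nu$ is white and independent of the predictions. Each run
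accepts with probability $e^{-\Omega(\log^2p)}$, including the error in Lemma
\ref{lem-block}. So the test accepts with probability $o(1)$.

Under $H_1$ with correct anchors, $X'=\mu_0(y-m)(\sigma-\eta)^\top+\sqrt\nu\,W''$,
where $W''$ is white and independent of the predictions and of $y,\sigma,m,\eta$.
By Lemma \ref{lem-incr}, $\|m\|_1\le cn/2$ with probability tending to one. At
most $4H<k$ features have $\eta(j)>1/2$, so some $j$ has
$\sigma(j)-\eta(j)\ge1/2$. On the event in (\ref{eq-corr}), the statistic in
(\ref{eq-test}) for this $j$ is normal, with variance $\nu$ and mean at least
$c\mu_0\sqrt n/4$. This mean grows like a power of $p$, because
$\theta>1-\beta$. So the test accepts with probability at least $c-o(1)$, for
infinitely many sizes. This is the contradiction. Applying the same argument to
the negated classifier completes part 1.

For part 2, classify with weights $w(j)=\sgn(Z(j))1\{j\in\hat S\}$. The error is
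$\Phi(-\sqrt\lambda\langle w,\sigma\rangle/k)$. We have
$\langle w,\sigma\rangle\ge|\hat S\cap S|-2\,ID(0)$, and
$E\,ID(0)=k\bar\Phi(\tau)=o(k)$. Since $\Phi$ is Lipschitz, and concave on
$[0,\infty)$, the expected error is at most $1/2-E|\hat S\cap S|/(Ck)+o(1)$. Now
use part 1. \qed

\section{Low-degree estimators}\label{sec-lowdeg}

We use a bound of Schramm and Wein \cite[Theorem 2.2]{SW}, in its cumulant form.
Suppose we observe a random array $\Theta$ plus independent white noise, and $x$
is a function of $\Theta$. Then every polynomial $f$ of degree at most $d_*$ in
the observations satisfies
\begin{equation}\label{eq-sw}
 E(f-x)^2\ge Ex^2-\sum_{|\alpha|\le d_*}\mathrm{cum}_\alpha^2/\alpha! .
\end{equation}
Here $\alpha$ is an array of nonnegative integers, and $\mathrm{cum}_\alpha$ is
the joint cumulant of $x$ and of $\alpha_{il}$ copies of each $\Theta_{il}$.

\begin{proof}[Proof of Theorem \ref{thm-lowdeg}]
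Keep $H$ and $\Delta$ from (\ref{eq-H}), and put
$\omega_0=n\mu_0^4H=p^{-\Delta+o(1)}$. Condition on the labeled data. The
$\sigma(j)$ are then independent Bernoulli$(\eta_0(j))$. By Lemma
\ref{lem-energy}, the event $\mathcal E=\{\|\eta_0\|^2\le H\}$ has probability
tending to one. On this event apply (\ref{eq-sw}) with
$\Theta=\mu_0y\sigma^\top$ and $x=\sigma(j)$. The term $\alpha=0$ is
$\eta_0(j)^2$.

View a nonzero $\alpha$ as a bipartite multigraph with $d$ edges, on $a$ rows,
the column $j$, and a set $\mathcal B$ of $b$ other columns. By independence, the
cumulant vanishes unless this graph is connected. By the symmetry
$y_i\mapsto-y_i$, it vanishes unless every row has even degree. So we may assume
$a+b\le d$ and $2\le2a\le d$.

Expand the cumulant over partitions of its $d+1$ arguments. The coefficients
have total absolute value at most $(d+1)^{d+1}\le(2d)^{2d}$. Every product of
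moments contains each column's probability $\eta_0(\cdot)$ at least once. Hence
\[
 |\mathrm{cum}_\alpha|\le(2d)^{2d}\mu_0^d\,\eta_0(j)\prod_{l\in\mathcal B}\eta_0(l).
\]
There are at most $n^a$ sets of rows, and at most $d^{2d}$ multigraphs on given
vertices. Also $\sum_{|\mathcal B|=b}\prod_{l\in\mathcal B}\eta_0(l)^2\le H^b$.
For large $p$ we have $H\ge1$ and $\mu_0^2H\le\omega_0<1$, so
\[
 \mu_0^{2d}n^aH^b\le(n\mu_0^4H)^a(\mu_0^2H)^{d-2a}\le\omega_0^{d-a}\le\omega_0^{d/2}.
\]
There are at most $d^2\le4^d$ pairs $(a,b)$. With $d_*=p^{\Delta/13}$, the sum in
(\ref{eq-sw}) is therefore at most
\[
 \eta_0(j)^2\Big(1+\sum_{1\le d\le d_*}(64d^6\sqrt{\omega_0})^d\Big)\le2\eta_0(j)^2 .
\]
On $\mathcal E$ the conditional risk is thus at least $\|\eta_0\|_1-2H$. Finally,
$E\|\eta_0\|_11_{\mathcal E}=E\|\sigma\|_11_{\mathcal E}=(1-o(1))k$, and
$H=o(k)$.
\end{proof}

\section{Suboptimality of the earlier phase diagram}\label{sec-lspca}

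\begin{corollary}
For all $1/2<\beta<1$ and $1-\beta<\theta<2(1-\beta)$,
\[
 \beta-1/2<\rho(\beta,\theta)<1-\theta .
\]
In particular, Conjecture 2.7 of \cite{AN} is false at every such
$(\beta,\theta)$.
\end{corollary}

\begin{proof}
Here $\theta<1$, so $\rho>0$. Taking $x=1$ in (\ref{eq-dual}) gives
$0<\kappa=h(\beta,\rho)\le1-2\beta+2\rho$, which is the first inequality. The
second is clear if $\theta\ge1-2\beta/3$. Otherwise $z=\theta+\beta-1$ lies in
$(0,\beta/3)$, and
\[
 \rho=\beta+2z-2\sqrt{z(\beta+z)}<\beta-2z<\beta-z=1-\theta .
\]
Theorem \ref{thm-upper} gives exact recovery for $\rho<r<1-\theta$, which is part
of the region (\ref{eq-white}).
\end{proof}

The table gives the critical values of $r$ in three cases.

\begin{center}
\begin{tabular}{|cc|c|c|c|c|}
\hline
$k$ & $n$ & Lower bound \cite{AN} & $\rho(\beta,\theta)$ & LSPCA \cite{AN} & Labels only\\ \hline
$p^{0.4}$ & $p^{0.7}$ & 0.10 & 0.15 & 0.30 & 0.60\\
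$p^{0.4}$ & $p^{0.5}$ & 0.10 & 0.27 & 0.50 & 0.60\\
$p^{0.2}$ & $p^{0.3}$ & 0.30 & 0.40 & 0.70 & 0.80\\ \hline
\end{tabular}
\end{center}

The two earlier bounds miss $\rho$ for different reasons. LSPCA thresholds near
$\tau$, whereas the ideal threshold is higher, and equals about $2\tau$ in
Region I. The earlier lower bound tests against pure noise. The labeled data
alone win that test once $r>\rho^*(\beta)$, so no argument of that kind can
reach $\rho$.

\section{Discussion and conclusions}\label{sec-disc}

\subsection{What is not settled}

We say nothing about the line $r=\rho(\beta,\theta)$ itself. We have kept the
model of \cite{AN}, with identity covariance and equal feature strengths.
Theorem \ref{thm-hard} uses hypergraphs whose order grows as $r$ approaches the
boundary, and we do not know a reduction from planted clique in graphs. The
recent refutation of the hyperclique hypothesis \cite{Fischer} concerns
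worst-case running times for cliques of fixed size, a different question from
Conjecture \ref{conj-hpc}.

\subsection{Other work on HC}

The HC threshold, its link with separation, and the elevated ideal threshold
are due to Donoho and Jin \cite{DJ08,DJ09}. Limits for supervised classification
with rare features appear in \cite{Jin,IPT}. Jin and Wang \cite{JW} use HC to
screen features for clustering. Ma, Wang and Fan \cite{MWF} combine HC with
guessed labels in an iterative unsupervised method. Self-training is an old
idea; the point of Theorems \ref{thm-upper}--\ref{thm-lowdeg} is that one round
of it, started from HCT, reaches the computational boundary.

\subsection{Other work on reductions}

Gaussianizing and duplicating the data are techniques from \cite{MW,BBH}.
Applying a design matrix to blocks with one planted entry, and then whitening,
is the Bernoulli rotation of Brennan and Bresler \cite{BB}, who also use random
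designs. Bresler and Jiang \cite{BJ} identified uncentered designs as an
obstacle to proving hardness of recovery when detection is easy. They obtained
part of the conjectured hard region for planted dense subgraph by centering
once. Our additions are the design drawn from the posterior, its arrangement in
levels, and the restoration of the means through (\ref{eq-tele}). The last step
is modeled on Gaussian conditioning for iterative algorithms \cite{Bolthausen}
and on stochastic localization \cite{Eldan}. The count in Section
\ref{sec-lowdeg} adapts the planted submatrix calculation of \cite{SW} to
unequal prior probabilities.

\end{document}
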